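# A short self-contained proof of the fan equidistribution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Miller, Rose-Levine and Simon proved that, for a prime power $r$, every coloring of a sufficiently small spanning point set can be equidistributed by a conical $r$-fan. Their proof applies Gale duality to a topological Tverberg-type theorem of Sarkaria. We prove the full theorem from scratch, using only linear algebra, the simplicial boundary operator and barycentric subdivision. One nilpotent operator over the field with $r$ elements replaces the equivariant topology.

## 1. Introduction

Let $H_1,\dots,H_r$ be oriented affine hyperplanes with a common point. Suppose that their normal vectors are linearly dependent, but that any $r-1$ of them are independent. With indices modulo $r$, put

$$
C=\bigcap_i H_i,\qquad B_j=H_j^+\cap\bigcap_{i\ne j-1,\,j}H_i ,
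$$

where $H_j^+$ is the closed positive half-space. The union $B_1\cup\dots\cup B_r$ is a *conical $r$-fan*. It *equidistributes* a colored set $X=X_1\sqcup\dots\sqcup X_m$ if it contains $X$ and

$$
|X_i\cap(B_j\setminus C)|\le |X_i|/r\qquad\text{for all } i,j.
$$

**Theorem** ([HMRS, Theorem 1.1]). *Let $d,m\ge1$, let $r\ge3$ be a prime power, and let $n\ge(r-1)(d+m+1)+1$. Then every $m$-coloring of a set $X$ of $n$ affinely spanning points in $\mathbb R^{n-d-1}$ can be equidistributed by a conical $r$-fan.*

### Previous work

The only proof I know of is the original one. It develops the Gale transform and a correspondence between Tverberg partitions and linear fans. It then lifts $X$ by one dimension, adds an auxiliary point, and slices the resulting fan [HMRS, §§2–4]. The existence step is a quoted theorem of Sarkaria [S1].

The shortest route I know to Sarkaria's theorem is the constraint method of Gromov [G] and of Blagojević, Frick and Ziegler [BFZ]. It reduces that theorem to the topological Tverberg theorem, due to Bárány, Shlosman and Szűcs [BSS] for primes, and to Özaydin [Ö] and Volovikov [V] for prime powers. The standard proofs for prime powers use equivariant cohomology and localization (see [BZ, Theorem 3.11]) or characteristic classes [S2].

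Elementary arguments with chains are known for free actions of cyclic groups [Z, HSSZ, P], and these suffice when $r$ is prime. They do not cover $r=4,8,9,\dots$, where the relevant action is not free.

### What is new

The contribution is the proof, which simplifies both halves of the argument.

1. **The existence step is proved, not quoted.** Sections 2 and 3 treat all prime powers at once. They use no Borsuk–Ulam or Tverberg-type theorem, and no cohomology, degree theory or connectivity theorem. A trace computation deals with the non-free action.
2. **The fan is written down directly.** In Section 4, its hyperplanes are the zero sets of affine functions extending $u_j-u_{j+1}$, for suitable weights $u_1,\dots,u_r$ on $X$. A dimension count replaces the dual configuration, the lifting, the auxiliary point and the slicing.

The statements of the lemmas below are not new. Lemma 3 is a form of the topological Tverberg theorem, and Lemma 2 is its discrete counterpart (compare [LŽ]). Alternating between two operators on chains is the classical device of Smith theory, used also in [HSSZ]. Our operator comes from the *shifted cyclic subgroups* of modular representation theory [C], which Adem [A] used to extend results from free actions to general ones. I have not found them used to prove Tucker or Tverberg-type statements. The colors are handled by the pigeonhole trick of [G, BFZ].

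## 2. A Tucker lemma for prime powers

Let $r=p^s$ with $p$ prime. Let $\mathbb F$ be the field with $r$ elements, let $G$ be its additive group, and fix a basis $e_1,\dots,e_s$ of $\mathbb F$ over $\mathbb F_p$. Write $[n]=\{1,\dots,n\}$.

For a finite simplicial complex $K$, let $C_k(K)$ be the space of oriented $k$-chains **with coefficients in $\mathbb F$**. We include $C_{-1}(K)=\mathbb F$, spanned by the empty simplex, so that $\partial v=1$ for every vertex $v$. The cone with apex $v$ over a chain $c$ satisfies

$$
\partial(v*c)=c-v*\partial c .
$$

Suppose that $G$ acts simplicially on $K$, and let $T_g$ be the operator on chains induced by $g\in G$. Define

$$
\delta=\sum_{i=1}^s e_i\,(T_{e_i}-I).
$$

Each $e_i$ appears here both as a scalar and as a group element. The operator $\delta$ commutes with $\partial$ and with all equivariant chain maps, and it vanishes on $C_{-1}(K)$. In characteristic $p$, taking $p$-th powers is additive on commuting operators. Since $T_g^p=I$, this gives $\delta^p=0$.

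**Lemma 1.** *Suppose that no nonempty simplex of $K$ is mapped to itself by all of $G$. Then, on $C_k(K)$ for every $k\ge0$,*

$$
\ker\delta=\operatorname{im}\delta^{p-1}\qquad\text{and}\qquad\ker\delta^{p-1}=\operatorname{im}\delta .
$$

*Proof.* It suffices to show that every Jordan block of the nilpotent operator $\delta$ has size $p$. We may work in the span of the orbit of a single simplex $\sigma$.

The stabilizer of $\sigma$ is a proper subgroup of $G$, so some nonzero additive map $\chi\colon G\to\mathbb F_p$ vanishes on it. Let $h$ be the diagonal operator that multiplies the simplex $g\sigma$ by $\chi(g)$. Then $hT_g-T_gh=\chi(g)T_g$, and therefore

$$
w:=h\delta-\delta h=\sum_i\chi(e_i)\,e_i\,T_{e_i},
\qquad
w^p=\Big(\sum_i\chi(e_i)\,e_i\Big)^{p}I .
$$

The last scalar is nonzero, because the $e_i$ are independent over $\mathbb F_p$. So $w$ is invertible. It also commutes with $\delta$, so $z=w^{-1}h$ satisfies $z\delta-\delta z=I$.

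Let $P$ be the projection onto one Jordan block along the others. Since $P$ commutes with $\delta$,

$$
\operatorname{tr}P=\operatorname{tr}(Pz\delta)-\operatorname{tr}(\delta Pz)=0\quad\text{in }\mathbb F .
$$

Thus $p$ divides the size of the block. As $\delta^p=0$, the size is exactly $p$. ∎

Let $E$ be the complex on the vertex set $[n]\times G$ whose simplices are the sets of vertices with distinct first coordinates. The group $G$ acts on $E$, and likewise on $[N]\times G$, by translating the second coordinate.

**Lemma 2.** *Let $N\ge1$ and $n>(r-1)N$. Let $E'$ be an iterated barycentric subdivision of $E$, and let $\lambda$ be an equivariant labeling of its vertices by $[N]\times G$. Then, for some $i$, some simplex of $E'$ carries all the labels in $\{i\}\times G$.*

*Proof.* Suppose not. Then $\lambda$ is a simplicial map to the complex $K$ of all subsets of $[N]\times G$ that contain no full row $\{i\}\times G$. A nonempty $G$-invariant set contains a full row, so Lemma 1 applies to $K$. A simplex of $K$ has at most $(r-1)N<n$ vertices, so $C_{n-1}(K)=0$.

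Put $\delta_k=\delta$ for odd $k$ and $\delta_k=\delta^{p-1}$ for even $k$. Let $v_k$ be the vertex $(k+1,0)$ of $E$, and define chains $c_k\in C_k(E)$ by

$$
c_0=v_0,\qquad c_k=v_k*(\delta_kc_{k-1})\quad(1\le k\le n-1).
$$

These cones exist because $\delta_kc_{k-1}$ involves only vertices with first coordinate at most $k$.

We have $\partial c_k=\delta_kc_{k-1}$. Indeed, by the cone formula it is enough to check that $\delta_k\partial c_{k-1}=0$. For $k=1$ this holds because $\delta$ vanishes on $C_{-1}$. For $k>1$, induction gives $\delta_k\partial c_{k-1}=\delta_k\delta_{k-1}c_{k-2}=\delta^pc_{k-2}=0$.

Barycentric subdivision and $\lambda$ both induce equivariant chain maps that are the identity on $C_{-1}$. Applying them to the $c_k$ gives chains $b_k\in C_k(K)$ with

$$
\partial b_0=1,\qquad \partial b_k=\delta_kb_{k-1}\quad(1\le k\le n-1),\qquad b_{n-1}=0 .
$$

We show by downward induction that

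$$
b_k\in\operatorname{im}\partial+\operatorname{im}\delta_k .
$$

This is clear for $k=n-1$. If $k\ge1$ and $b_k=\partial x+\delta_ky$, then applying $\partial$ gives $\delta_kb_{k-1}=\delta_k\partial y$. By Lemma 1,

$$
b_{k-1}-\partial y\in\ker\delta_k=\operatorname{im}\delta_{k-1},
$$

which completes the induction.

In particular, $b_0=\partial x+\delta_0y$ for some $x$ and $y$. Since $\delta_0$ vanishes on $C_{-1}$, we get $1=\partial b_0=\delta_0\partial y=0$, a contradiction. ∎

## 3. Equalizing functions

**Lemma 3.** *Let $r$ be a prime power, let $f_1,\dots,f_N\colon\mathbb R^n\to\mathbb R$ be continuous, and suppose that $n>(r-1)N$. Then there are nonnegative vectors $u_1,\dots,u_r\in\mathbb R^n$, not all zero and with pairwise disjoint supports, such that*

$$
f_i(u_1)=\dots=f_i(u_r)\qquad\text{for every } i .
$$

*Proof.* Realize $E$ in $\mathbb R^{[n]\times G}$, with the unit vectors as vertices. Its points are the tuples $u=(u_g)_{g\in G}$ of nonnegative vectors in $\mathbb R^n$ with pairwise disjoint supports and total sum $1$. The group $G$ acts by shifting the index $g$. This action is free, because a nonzero $u_g$ differs from every other member of the tuple. Put

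$$
\rho_{i,g}(u)=f_i(u_g)-\min_{g'\in G}f_i(u_{g'})\ \ge 0,
\qquad
\rho(u)=\max_{i,g}\rho_{i,g}(u).
$$

We need a point of $E$ at which $\rho=0$.

Label each vertex $u$ of an iterated barycentric subdivision by a pair $(i,g)$ with $\rho_{i,g}(u)=\rho(u)$. By freeness, this can be done equivariantly: choose the label at one vertex of each orbit and translate it. Lemma 2 gives a simplex carrying all the labels of some row $\{i\}\times G$.

Now let the mesh tend to $0$. Along a subsequence, $i$ is constant and these simplices converge to a point $u\in E$. By continuity, $\rho_{i,g}(u)=\rho(u)$ for every $g$. But $\rho_{i,g}(u)=0$ for some $g$, by definition. Hence $\rho(u)=0$. ∎

## 4. Proof of the Theorem

Identify $\mathbb R^n$ with the space of real functions on $X$. Since $X$ is affinely spanning, an affine function on $\mathbb R^{n-d-1}$ is determined by its restriction to $X$. These restrictions therefore form a subspace $L\subset\mathbb R^n$ of dimension $n-d$.

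Apply Lemma 3 to the following $N=d+1+m$ functions of $u\in\mathbb R^n$:

- **(a)** $d$ linear forms whose common kernel is $L$;
- **(b)** the sum $\sum_{x\in X}u(x)$;
- **(c)** for each color $i$, the polynomial $q_i(u)=\sum_{A\in\mathcal F_i}\prod_{x\in A}u(x)$, where $\mathcal F_i=\{A\subseteq X_i:|A|>|X_i|/r\}$.

We obtain nonnegative functions $u_1,\dots,u_r$ with pairwise disjoint supports $S_1,\dots,S_r\subseteq X$. By (b), all of them are nonzero, so they are linearly independent.

**The hyperplanes.** By (a), there are affine functions $\varphi_j$ with

$$
\varphi_j|_X=u_j-u_{j+1}\qquad(j\bmod r).
$$

By (b), they all vanish at the centroid $\bar x$ of $X$, so we may write $\varphi_j(y)=\langle\alpha_j,\,y-\bar x\rangle$. For real numbers $\mu_j$,

$$
\sum_j\mu_j\alpha_j=0
\iff\sum_j\mu_j\varphi_j|_X=0
\iff\sum_j(\mu_j-\mu_{j-1})u_j=0
\iff\mu_1=\dots=\mu_r .
$$

So the $\alpha_j$ sum to zero, and any $r-1$ of them are independent. Hence $H_j=\{\varphi_j=0\}$ and $H_j^+=\{\varphi_j\ge0\}$ define a conical $r$-fan.

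**The points.** At a point of $X$ outside every $S_j$, all the $\varphi_j$ vanish, so the point lies in $C$. At a point of $S_j$, we have $\varphi_j>0$ and $\varphi_k=0$ for $k\ne j-1,j$, so the point lies in $B_j\setminus C$. Thus the fan contains $X$.

Conversely, on $B_j\setminus C$ we have $\varphi_j=-\varphi_{j-1}>0$, and at a point of $X$ this forces $u_j>0$. Therefore

$$
X\cap(B_j\setminus C)=S_j .
$$

**The colors.** We have $q_i(u_j)>0$ exactly when $S_j$ contains a member of $\mathcal F_i$. The family $\mathcal F_i$ has no $r$ pairwise disjoint members, so $q_i(u_j)=0$ for some $j$. By (c), $q_i(u_j)=0$ for every $j$. This says that $|S_j\cap X_i|\le|X_i|/r$ for all $i$ and $j$. ∎

## 5. Two further results by the same argument

**Piercing.** The only property of the families $\mathcal F_i$ used above is that each consists of nonempty sets, no $r$ of them pairwise disjoint. For any $m$ such families of subsets of $X$, the same proof gives a conical fan containing $X$ such that no member of any $\mathcal F_i$ lies in a single $B_j\setminus C$. Every member therefore meets at least two of the closed half-flats $B_j$. This is [HMRS, Theorem 1.4(a)], with the bound $n\ge(r-1)(d+m+1)+1$ used in its proof there.

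**Complex regular fans.** Let $r\ge2$ be a prime power, let $n\ge(r-1)(2d+m+1)+1$, and let $X$ consist of $n$ complex affinely spanning points in $\mathbb C^{n-d-1}$. The restrictions to $X$ of complex affine functions form the common kernel of $d$ complex linear forms. In (a), use the $2d$ real and imaginary parts of these forms.

Let $\omega=\exp(2\pi\sqrt{-1}/r)$. Then

$$
\sum_j\omega^ju_j=\sum_j\omega^j(u_j-u_1)
$$

extends to a complex affine function $\psi$. It maps each nonempty set $S_j$ into the open ray $\omega^j\mathbb R_{>0}$, and the rest of $X$ to $0$. In particular, $\psi$ is not constant. The sets $\psi^{-1}(\omega^j\mathbb R_{\ge0})$ thus form a complex regular $r$-fan containing $X$, whose $j$-th open half-hyperplane meets $X$ exactly in $S_j$. The argument for the families $\mathcal F_i$ is unchanged. This proves [HMRS, Theorems 1.3 and 1.4(b)].
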